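# Facet–ray identification: the exact excluded minor, and sparsity order beyond series-parallel graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solus, Uhler and Yoshida proved that, for graphs without $K_5$ minors, every facet of the cut polytope gives an extremal sparse positive semidefinite matrix. They also found the sparsity order of series-parallel graphs. We determine the largest minor-closed class on which the first theorem holds. We give an exact formula and a polynomial algorithm for the sparsity order of graphs of treewidth at most three. We also find the order of all 4-connected and all edge-maximal graphs without $K_5$ minors, and prove that computing the order is NP-hard in general.

## 1. Introduction

Graphs are finite and simple. Let $\mathbb S(G)$ be the space of real symmetric matrices that vanish on the non-edges of $G$, and let $\mathbb S_+(G)$ be its positive semidefinite (PSD) cone. A nonzero matrix is *extremal* if it spans an extreme ray of this cone. The *sparsity order* $\operatorname{ord}(G)$ is the largest rank of an extremal matrix.

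The cut polytope $\mathrm{CUT}(G)$ is the convex hull of the vectors $(x_ix_j)_{ij\in E}$, for $x\in\{\pm1\}^V$. The graph has the *facet–ray identification property* (FRIP) if, for every facet $\langle\alpha,x\rangle\le b$, some extremal matrix has edge entries $\alpha$ or $-\alpha$.

### Previous results

Solus, Uhler and Yoshida [SUY] proved two theorems:

- Graphs without $K_5$ minors have FRIP, and the matrix associated with a facet has rank $b$.
- For graphs of treewidth at most two, the facets give all extremal ranks. Hence the order is $m-2$, where $m$ is the length of a longest chordless cycle (and 1 for forests).

They also found a seven-vertex graph without FRIP.

The graphs of order 1 are the chordal graphs [AHMR], and Laurent [La] characterized those of order at most 2. The order of complete bipartite graphs is known [GP]. The order of a clique sum is the maximum of the orders of the summands [HPR].

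Chimani, Juhnke-Kubitzke, Nover and Römer [CJNR] described the cut polytopes of graphs without $K_{3,3}$ minors. Recent work on the dual cones [LMT] treats clique sums of chordal and series-parallel graphs. I know of no earlier version of the four theorems below.

### New results

Let $K$ be the graph obtained from $K_5$ by splitting a vertex. It consists of a clique $\{1,2,3,4\}$, two further vertices $s,t$, and the edges $s1,s2,t3,t4,st$. Both $K_5$ and $K_{3,3}$ are proper minors of $K$.

**Theorem A.** *Every minor of $G$ has FRIP if and only if $G$ has no $K$ minor. In that case every facet can be written $\langle\alpha,x\rangle\le b$ with $\alpha\in\{0,\pm1\}^E$, and some extremal matrix has edge entries $-\alpha$. Its rank is $1$ for an inequality $\pm x_e\le1$. Otherwise its rank is $2b-p+2$, where $p$ is the number of vertices in the support of $\alpha$.*

For cycle inequalities $p=b+2$, which recovers the rank in [SUY]. The new class contains all graphs without $K_5$ minors and all graphs without $K_{3,3}$ minors. No larger minor-closed class has FRIP.

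Now let $T$ be a chordal supergraph of $G$ on the same vertex set. Call its maximal cliques *bags*, and call the edges in $E(T)\setminus E(G)$ *fill edges*. A *rainbow tree* is a tree whose nodes are distinct bags and whose edges are labelled by distinct fill edges, each label being contained in both bags that it joins.

**Theorem B.** *Let $G$ have treewidth at most three. Let $T$ have the fewest edges among its chordal supergraphs with clique number at most four. Then $\operatorname{ord}(G)$ is the largest number of nodes in a rainbow tree. On these graphs the order can be computed in polynomial time.*

For example, $K_{3,3}$ has three bags sharing three fill edges, so its order is 3. Its facets give only ranks 1 and 2.

**Theorem C.** *Every 4-connected graph on $n$ vertices without a $K_5$ minor has order $n-4$.*

*An edge-maximal graph without a $K_5$ minor is a clique sum of complete graphs, copies of the Wagner graph $V_8$, and 4-connected planar triangulations $H$. Its order is the maximum, over its summands, of the respective values $1$, $5$ and $|V(H)|-4$.*

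**Theorem D.** *Computing the sparsity order of a graph is NP-hard.*

Theorems B and C determine the largest extremal rank, not the list of all extremal ranks. We do not determine the order of an arbitrary graph without a $K_5$ minor.

## 2. Tools

For $M\in\mathbb S_+(G)$ put
$$W_G(M)=\{N\in\mathbb S(G):\operatorname{ran}N\subseteq\operatorname{ran}M\}.$$
A nonzero $M$ is extremal if and only if $W_G(M)=\mathbb RM$ [AHMR].

Suppose $M$ is the Gram matrix of vectors $u_i$ spanning $\mathbb R^r$. The symmetric matrices with range in $\operatorname{ran}M$ are those of the form $(u_i^{\mathsf T}Qu_j)$ with $Q$ symmetric. Hence
$$\text{an extremal matrix of rank } r \text{ requires at least } \tbinom{r+1}2-1 \text{ non-edges.}\tag{1}$$

An extremal matrix of an induced subgraph stays extremal when padded with zeros. We also use the following fact from [HPR]:
$$\text{for } n\ge4 \text{ vertices, } \operatorname{ord}(G)\le n-2, \text{ with equality only for the cycle.}\tag{2}$$

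When $M$ is fixed, $R_X$ denotes the space of vectors in $\operatorname{ran}M$ supported on $X$. The first lemma is block Cholesky elimination.

**Lemma 1.** *Let $(X_t)$ be a rooted tree decomposition of $G$. Let $S_t$ be the intersection of $X_t$ with its parent, with $S_t=\emptyset$ at the root. Form $\widehat G$ by making each $S_t$ a clique. Every $M\in\mathbb S_+(G)$ is a sum of matrices $M_t\in\mathbb S_+(\widehat G)$ with independent ranges, such that $M_t$ is supported on $X_t$ and*
$$R_{X_t}=\operatorname{ran}M_t\oplus R_{S_t}.$$

*Proof.* We may assume $G=\widehat G$. Take a non-root leaf $t$, and put $U=X_t\setminus S_t$ and $L=\operatorname{span}\{u_i:i\in U\}$. Projecting the Gram vectors onto $L$ and $L^\perp$ gives $M=M_t+M'$.

The matrix $M_t$ is supported on $X_t$ and agrees with $M$ on the rows in $U$. So both summands lie in $\mathbb S_+(G)$. Moreover $\operatorname{ran}M'=R_{V\setminus U}$ and $\operatorname{ran}M=\operatorname{ran}M_t\oplus R_{V\setminus U}$. Restricting to vectors supported on $X_t$ gives the formula for $t$. Now apply induction to $M'$. ∎

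Recall that the bags of a chordal graph form a tree decomposition, called a *clique tree*. The intersection of two adjacent bags is a *separator*.

**Lemma 2.** *Let $T\supseteq G$ be chordal and let $\mathcal C$ be a nonempty set of bags. For $B\in\mathcal C$, let $\ell_B$ have support exactly $B$. Suppose the kernel of*
$$A=\big(\ell_B(a)\ell_B(b)\big)_{ab\text{ fill},\ B\in\mathcal C}$$
*is spanned by the all-ones vector. Then $M=\sum_B\ell_B\ell_B^{\mathsf T}$ is extremal in $\mathbb S_+(G)$ and has rank $|\mathcal C|$.*

*Proof.* The hypothesis gives $M\in\mathbb S_+(G)$. Root a clique tree at any bag $B_0$ and list the bags with parents first. Each bag has a vertex lying in no earlier bag. So the $\ell_B$ are independent, and $R_{B_0}$ is $\mathbb R\ell_{B_0}$ if $B_0\in\mathcal C$ and zero otherwise.

Suppose $M=M'+M''$ in $\mathbb S_+(G)$. By Lemma 1, $M'$ is a sum of PSD matrices with ranges in the spaces $R_B$. Thus $M'=\sum c_B\ell_B\ell_B^{\mathsf T}$ with $c\in\ker A$, and $M'$ is a multiple of $M$. ∎

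## 3. Proof of Theorem A

Let $\ell$ be a $(0,\pm1)$-vector with support of size 3 or 5. It defines the *triangle* or *pentagonal* inequality, which bounds $-\sum_{i<j}\ell_i\ell_jx_{ij}$ above by 1 or 2 respectively. We use four known facts.

1. If $G$ has no $K_5$ minor, every facet is an edge inequality $\pm x_e\le1$ or a cycle inequality $\sum_{C\setminus F}x_e-\sum_Fx_e\le|C|-2$. Here $C$ is a chordless cycle and $F\subseteq C$ has odd size [BM].
2. The facets of $\mathrm{CUT}(K_5)$ are the triangle and pentagonal inequalities [DL, §30.6].
3. If two graphs are glued along a clique of size at most three, their facets together describe the cut polytope of the union [Ba].
4. A 3-connected graph without a $K$ minor is $K_5$ or has no $K_5$ minor. This follows from Seymour's splitter theorem, since $K$ is the only simple 3-connected graph obtained from $K_5$ by adding an edge or splitting a vertex; see [DiL].

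### The graph $K$ does not have FRIP

For $x\in\{\pm1\}^{V(K)}$ consider
$$q(x)=\sum_{1\le i<j\le4}x_ix_j+x_s(x_1+x_2)+x_t(x_3+x_4)-2x_sx_t.$$
If $x_s=x_t$, then $q\ge-4$ is a pentagonal inequality. It is tight at ten affinely independent cut vectors.

If $x_s\ne x_t$, then $q\ge-2-2-2+2=-4$. Equality holds for $x_1=x_2=x_t=1$ and $x_3=x_4=x_s=-1$. This gives an eleventh affinely independent tight cut vector. As $K$ has eleven edges, $q\ge-4$ defines a facet.

Suppose an extremal matrix has these coefficients, multiplied by $\lambda\ne0$, as its edge entries. There are four non-edges, so by (1) it has Gram vectors in $\mathbb R^2$.

The vectors $u_1,u_2$ lie on the line $u_t^\perp$, and both have inner product $\lambda$ with $u_s$. Hence $u_1=u_2$, and similarly $u_3=u_4$. Therefore
$$\|u_1-u_3\|^2=u_1\cdot u_2+u_3\cdot u_4-2u_1\cdot u_3=0.$$
But $u_s\cdot u_1=\lambda$ and $u_s\cdot u_3=0$, a contradiction.

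### Graphs without a $K$ minor have FRIP

For vectors $\ell_1,\dots,\ell_r$ put $M=\sum\ell_i\ell_i^{\mathsf T}$. Their *support graph* $H$ has the union of the supports as its vertex set, and the pairs $ij$ with $M_{ij}\ne0$ as its edges. Define *systems* of vectors recursively.

- A single $(0,\pm1)$-vector with support of size 3 or 5 is a system.
- Suppose the support graphs of two systems share exactly two vertices $a,b$, and their matrices satisfy $M'_{ab}=-M''_{ab}\ne0$. Then their union is a system.

By induction, the supports of a system are the bags of a chordal supergraph of $H$. Each edge of $H$ lies in exactly one bag and has entry $\pm1$. Each fill edge lies in exactly two bags, with opposite signs, and the fill edges link the bags into a tree. By Lemma 2, $M$ is extremal in $\mathbb S_+(H)$ of rank $r$.

The *inequality of a system* is the sum of its triangle and pentagonal inequalities. Its coefficients are the $-M_{ij}$. If $k$ supports have size 5, its right side is $b=r+k$, and $H$ has $p=r+2k+2$ vertices. Thus $r=2b-p+2$.

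Edge inequalities give the rank-one matrices $(e_i\pm e_j)(e_i\pm e_j)^{\mathsf T}$. It therefore remains to prove the following claim. The elimination step is the one used in [CJNR].

**Claim.** *If $G$ has no $K$ minor, every facet is an edge inequality or the inequality of a system whose support graph is an induced subgraph of $G$.*

We use induction on $|V|$. A cycle inequality of length at least four is the sum of two shorter ones with opposite coefficients on an added chord. So cycle inequalities come from systems. Facts 1 and 2 now settle $K_5$ and all graphs without $K_5$ minors.

Otherwise, by Fact 4, a minimum vertex cut $S$ has size at most two. Write $G=G_1\cup G_2$, with proper induced subgraphs meeting in $S$. If $S$ is a clique, apply Fact 3 and induction.

So let $S=\{a,b\}$ be a non-edge. Then $G$ is 2-connected, so both graphs $G_i+ab$ are minors of $G$. Their facets describe $\mathrm{CUT}(G+ab)$, whose projection is $\mathrm{CUT}(G)$. By Fourier–Motzkin elimination, each facet of $\mathrm{CUT}(G)$ is either one of these facets not involving $x_{ab}$, or a positive combination of two in which $x_{ab}$ cancels.

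If the resulting facet involves only edges of one $G_i$, it defines a facet of the projection $\mathrm{CUT}(G_i)$, and induction applies.

Otherwise it combines one facet from each side, neither of which is $\pm x_{ab}\le1$. By induction both come from systems, and their coefficients on $ab$ are $1$ and $-1$. So the facet is the inequality of the union of these systems. Their support graphs are induced in the graphs $G_i+ab$, so the new support graph is induced in $G$. ∎

## 4. Proof of Theorem B

### 4.1 Two properties of $T$

Fix a clique tree. Delete its edges with separators of size at most two, and call the components *clusters*.

Consider a cluster with $k\ge2$ bags and vertex set $X$. All its bags have size four, $|X|=k+3$, and $T[X]$ has $3k+3$ edges. A fill edge of $T[X]$ is *internal* if it lies in no bag outside the cluster. We need only these two properties of $T$:

- **(T1)** Every fill edge lies in at least two bags.
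- **(T2)** A cluster with $k\ge2$ bags has at most $2k-2$ internal edges.

Property (T1) holds because deleting an edge that lies in only one maximal clique preserves chordality.

Suppose (T2) fails. Deleting the internal edges from $T[X]$ leaves a graph $H$ with at most $|X|+1$ edges.

- If $H$ is connected, it has no $K_4$ minor. It then has a chordal supergraph $H'$ with clique number at most three and at most $2|X|-3$ edges.
- If $H$ is disconnected, let $H'$ be the disjoint union of the subgraphs of $T$ induced on its components.

In both cases $H'$ has fewer edges than $T[X]$. The rest of $T$ is attached along cliques of $H$. So replacing $T[X]$ by $H'$ gives a smaller chordal supergraph of $G$ with clique number at most four, a contradiction.

### 4.2 From a rainbow tree to an extremal matrix

Let $\mathcal C$ be the node set of a largest rainbow tree. Let $F$ be the set of fill edges contained in some bag of $\mathcal C$. If some rainbow tree on $\mathcal C$ does not use $f\in F$, then by maximality every bag containing $f$ belongs to $\mathcal C$.

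A *pairing* assigns to each $f\in F$ two distinct bags of $\mathcal C$ containing $f$, so that the resulting multigraph on $\mathcal C$ is connected. By the preceding observation and (T1), pairings exist. Moreover, any $f$ that is not a bridge of the multigraph may be reassigned to any two bags containing it.

Call a pairing *short* if it minimizes the sum of the clique-tree distances between paired bags. In a short pairing, every non-bridge is assigned to an edge of the clique tree. Such an edge is *overloaded* if it carries three fill edges. Choose a short pairing $\pi$ with the fewest overloaded edges.

**No edge is overloaded.** Suppose $e_0$ is overloaded, and let its cluster have $k$ bags.

Let $e$ be an overloaded edge and $e'$ an adjacent edge of the same cluster. Their separators are triples in a common bag of size four, so they share a pair $f$. This pair is carried by $e$ and is not a bridge, so we may move it to $e'$. The pairing stays short and $e$ ceases to be overloaded. By minimality, $e'$ becomes overloaded.

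Repeat this move along a shortest sequence of adjacent edges from $e_0$ to any other edge $e'$ of the cluster. It follows that $e'$ carries exactly two fill edges under $\pi$. It also follows that, in some equally good pairing, $e'$ is overloaded and still carries those two.

In any such pairing, every fill edge carried by an overloaded edge is internal. Otherwise we could move it to a clique-tree edge leaving the cluster, whose separator has size two, and reduce the number of overloaded edges.

The cluster therefore has at least $3+2(k-2)=2k-1$ internal edges. This contradicts (T2).

**Signs.** Take unknowns $s_B(v)\in\mathbb F_2$ for $v\in B\in\mathcal C$. For each $f=ab\in F$ with $\pi(f)=\{B,B'\}$, impose
$$s_B(a)+s_B(b)+s_{B'}(a)+s_{B'}(b)=1.$$
We show that the left sides are linearly independent.

A dependence is a nonempty set $F'\subseteq F$ such that every graph $F'_B=\{f\in F':B\in\pi(f)\}$ has all degrees even. No $f\in F'$ is a bridge of the pairing, because summing the $F'_B$ over one side of that bridge would give the single edge $f$.

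So $F'$ is carried by a subforest of the clique tree. At a leaf $B$ of this forest, $F'_B$ is a nonempty even graph inside one separator. It must be a triangle, which gives an overloaded edge, a contradiction.

The equations therefore have a solution. Put $\sigma_B(v)=(-1)^{s_B(v)}$ and $\sigma_B(ab)=\sigma_B(a)\sigma_B(b)$. The two bags paired by $f$ give it opposite signs.

**Magnitudes.** Define an $F\times\mathcal C$ matrix $c$ as follows. For $\pi(f)=\{B,B'\}$:

- put $c_{f,B}=\sigma_B(f)$;
- put $c_{f,B''}=\varepsilon\sigma_{B''}(f)$ for every $B''\in\mathcal C\setminus\{B,B'\}$ containing $f$;
- put zero at bags not containing $f$;
- choose $c_{f,B'}$ so that the row sums to zero.

At $\varepsilon=0$ this is an oriented incidence matrix of a connected multigraph. So for small $\varepsilon>0$ its kernel is spanned by the all-ones vector, and every entry $c_{f,B}$ with $f\subseteq B$ has sign $\sigma_B(f)$.

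We now choose vectors $\ell_B$ with support $B$ and signs $\sigma_B$, and numbers $\lambda_f>0$, such that
$$\ell_B(a)\ell_B(b)=\lambda_fc_{f,B}\qquad(f=ab\in F,\ f\subseteq B\in\mathcal C).$$
Root the clique tree and process the bags of $\mathcal C$ with ancestors first. When we reach $B$, the pairs $f\subseteq B$ for which $\lambda_f$ is already fixed lie in the separator between $B$ and its parent. This separator has at most three vertices.

The three pairwise products of three positive numbers can take any positive values. So we can choose $\ell_B$ as required, and it defines $\lambda_f$ for the remaining fill edges in $B$.

Lemma 2 now gives an extremal matrix of rank $|\mathcal C|$.

### 4.3 From an extremal matrix to a rainbow tree

Let $M$ be extremal of rank $r\ge2$. No coordinate vector $e_v$ lies in $\operatorname{ran}M$, since otherwise $e_ve_v^{\mathsf T}\in W_G(M)$.

Let $\mathcal A$ be a minimal subtree of the clique tree whose bags cover $Y=\{v:M_{vv}>0\}$. It is a tree decomposition of an induced subgraph supporting $M$. By minimality, every separator $S$ of $\mathcal A$ has vertices of $Y\setminus S$ on both sides.

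**Step 1: every separator $S$ of $\mathcal A$ satisfies $\dim R_S\le|S|-2$.**

Use Lemma 1 to write $M=M'+M''$ according to the two sides of $S$. Suppose $\dim R_S\ge|S|-1$. Then each pair $ab\subseteq S$ supports a nonzero vector $\ell\in\operatorname{ran}M$, and both its entries are nonzero.

Subtracting multiples of these matrices $\ell\ell^{\mathsf T}$ from $M'$ clears all off-diagonal entries in $S$. The result lies in $W_G(M)$. Its diagonal is positive at one vertex of $Y$ and zero at another, contradicting extremality.

In particular $|S|\in\{2,3\}$, and $R_S=0$ when $|S|=2$.

**Step 2: splitting at separators of size two.**

Cut $\mathcal A$ at these separators and call the components *parts*. For a part with vertex set $X$, let $H_X$ be $G[X]$ together with all size-two separators of $\mathcal A$ contained in $X$. Lemma 1 and Step 1 give
$$M=\sum_XM_X,\qquad M_X\in\mathbb S_+(H_X),\qquad\operatorname{ran}M_X=R_X,$$
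with independent ranges. We show that each nonzero $M_X$ is extremal for $H_X$.

Each $ab\in E(H_X)\setminus E(G)$ is the separator of some branch at $X$ in the tree of parts. Let $M^{ab}$ be the sum of the summands on that branch. It lies in $\mathbb S(G+ab)$, has range in $\operatorname{ran}M$, and is not a multiple of $M$. So its $ab$ entry is nonzero.

Given $N\in W_{H_X}(M_X)$, we can therefore add multiples of the $M^{ab}$ to obtain an element of $W_G(M)=\mathbb RM$. Independence of the ranges forces $N\in\mathbb RM_X$.

**Step 3: splitting each part into bags.**

Root each part at a bag minimizing $\dim R_B$, and apply Lemma 1 to $M_X$. A non-root bag $B$ with parent separator $S$ contributes rank
$$\dim R_B-\dim R_S\le|B\setminus S|=1.$$
Call the part *flat* if all its bags have $\dim R_B\ge2$. In a part that is not flat, every bag contributes rank at most one.

Consider a flat part with $k$ bags. By Step 1, each non-root bag contributes exactly one, and the root contributes at least two. Thus $\operatorname{rank}M_X\ge k+1\ge2$. Graphs on at most three vertices have order one, so $|X|=k+3\ge4$. By (2), $H_X$ is a cycle and the root contributes exactly two.

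In this flat part choose a vertex $v$ lying in only one of its bags, say $B$. One of the three pairs in $B$ containing $v$ is not an edge of the cycle $H_X$. Call this pair $f_X$. It is a fill edge.

No separator of $\mathcal A$ at $B$ contains $f_X$: size three is excluded by the choice of $v$, and size two by $f_X\notin E(H_X)$. So $B$ is the only bag of $\mathcal A$ containing $f_X$. By (T1), $f_X$ lies in a neighbour $B_X$ of $B$ outside $\mathcal A$.

Different flat parts give different edges $f_X$. They also give different bags $B_X$, since a node outside a subtree has at most one neighbour in it.

**Step 4: constructing the tree.**

Let $q$ be the number of flat parts. We have obtained $M=\sum_{i=1}^r\ell_i\ell_i^{\mathsf T}$ with independent vectors $\ell_i$, each supported on a bag $\beta(i)\in\mathcal A$. The image of $\beta$ has $r-q$ bags and includes all bags of flat parts.

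By extremality, the matrix $(\ell_i(a)\ell_i(b))_{ab\text{ fill},\,i}$ has kernel spanned by the all-ones vector. Choose $r-1$ independent rows. The row of $f$ sums to zero, so it is a linear combination of vectors $e_i-e_j$ with $f\subseteq\beta(i)\cap\beta(j)$.

Expanding the exterior product of these rows, we can select one such vector from each row so that the selected vectors are independent. They form a spanning tree on $\{1,\dots,r\}$ with distinct labels.

Apply $\beta$ and take a spanning tree of the image. This is a rainbow tree on $r-q$ bags. Each label lies in two bags of $\mathcal A$, so no $f_X$ is used. Attaching each $B_X$ with label $f_X$ gives a rainbow tree on $r$ bags. This proves the formula.

### 4.4 The algorithm

Find a chordal supergraph with clique number at most four [Bo]. Apply the edge-reducing operations of §4.1 until (T1) and (T2) hold.

The bipartite incidence graph of bags and fill edges has treewidth at most six: replace each node $B$ of the clique tree by the set consisting of $B$ and its at most six fill edges. Rainbow trees correspond to subtrees of this graph in which every fill-edge node has degree two.

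Maximizing the number of bag nodes in such a subtree is a monadic second-order optimization problem. Such problems are solvable in polynomial time on graphs of bounded treewidth [ALS]. ∎

## 5. Proof of Theorem C

For $M$ of corank $d$, let $P$ be a matrix whose columns form a basis of $\ker M$, with rows $p_i\in\mathbb R^d$. Call $M$ *$d$-good* if it is extremal and any $d$ of the $p_i$ are independent.

**Lemma 3.** *A $d$-connected $d$-regular graph has a $d$-good matrix.*

*Proof.* By [LSS], a $d$-connected graph on $n$ vertices admits vectors $u_i\in\mathbb R^{n-d}$ such that non-adjacent vertices receive orthogonal vectors and any $n-d$ of the vectors are independent. Their Gram matrix $M$ has corank $d$. A nonzero kernel vector has fewer than $d$ zeros, so any $d$ of the $p_i$ are independent.

Row $i$ of any $N\in W_G(M)$ is a linear relation among the $d+1$ vectors $p_j$ in the closed neighbourhood of $i$. A nonzero such relation is unique up to scale and has no zero coefficient. Since $M$ has no zero row, $N=DM$ with $D$ diagonal, and $M$ is nonzero on every edge. Symmetry and connectedness force $D$ to be scalar. ∎

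The next lemma combines Whiteley's vertex splitting [Wh] with the Colin de Verdière perturbation argument, as used in [OT]. See [CGT] for stresses in general position and [Cr] for related splitting results in global rigidity. Here the split must preserve semidefiniteness, general position and extremality simultaneously.

**Lemma 4.** *Let $st$ be an edge of $G$ lying in at most two triangles. Suppose $G$ and $G'=G/st$ have minimum degree at least four. If $G'$ has a 4-good matrix, so does $G$.*

*Proof.* Let $v$ be the contracted vertex and $C$ the set of common neighbours of $s$ and $t$. Let $A$ and $A'$ be the neighbours of $s$ and $t$, respectively, outside $C\cup\{s,t\}$.

Fix $\gamma\in\mathbb R^C$. For $N\in\mathbb S(G')$, let $h_N$ be the vector with entries $N_{vw}$ for $w\in A$, entries $\gamma_w$ for $w\in C$, and zeros elsewhere. Let $M$ be 4-good for $G'$, and put $f=P^{\mathsf T}h_M$.

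**Step 1: we may assume that $p_v,f,p_i,p_j$ are independent for all distinct $i,j\ne v$.**

The space $Z=\{z\in\ker M:z_v=0\}$ has dimension three. It consists of the linear relations among the Gram vectors $u_w$, $w\ne v$. Let $\bar p_w\in Z^*\cong\mathbb R^4/\mathbb Rp_v$ be the coordinate functionals, for $w\ne v$. Any three are independent. We need $\bar f=\sum h_M(w)\bar p_w$ to avoid finitely many planes.

Both $A\cup C$ and $A'\cup C$ have at least three elements. So any small $g\in Z^*$ can be written, with small coefficients, as
$$g=\sum_{w\in A\cup C}\alpha_w\bar p_w=-\sum_{w\in A'\cup C}\alpha'_w\bar p_w.$$
Extend $\alpha,\alpha'$ by zero. Since $\alpha+\alpha'$ annihilates $Z$, there is a small vector $y$ with $y\cdot u_w=\alpha_w+\alpha'_w$ for all $w\ne v$.

Replace $u_v$ by $u_v+y$ and $\gamma$ by $\gamma+\alpha|_C$. The new Gram matrix lies in $\mathbb S_+(G')$ and has the same rank and the same $Z$. It is still 4-good, because extremality and general position are open conditions at constant rank. The vector $\bar f$ has moved by $g$, so a suitable $g$ completes this step.

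**Step 2: a perturbation on $G'$.**

Near $M$, the symmetric matrices of corank four form a manifold of PSD matrices. Its tangent space at $M$ is $\{E:P^{\mathsf T}EP=0\}$.

The space $\mathbb S(G')$ is transversal to this manifold. Indeed, suppose a symmetric $Q$ satisfies $p_i^{\mathsf T}Qp_j=0$ whenever $i=j$ or $ij\in E(G')$. The vectors in each closed neighbourhood span $\mathbb R^4$. So $Qp_i=0$ for all $i$, and $Q=0$.

By the implicit function theorem there are $N_\varepsilon\in\mathbb S(G')$, tending to $M$ as $\varepsilon\to0$, such that
$$L_\varepsilon=N_\varepsilon-\varepsilon h_\varepsilon h_\varepsilon^{\mathsf T},\qquad h_\varepsilon=h_{N_\varepsilon},$$
is PSD of corank four. Choose kernel matrices $P_\varepsilon\to P$ for $L_\varepsilon$, and put $f_\varepsilon=P_\varepsilon^{\mathsf T}h_\varepsilon$. Then $f_\varepsilon\to f$.

**Step 3: the matrix on $G$.**

On $\mathbb R^{V(G)}$ use the coordinates $\delta=x_s-x_t$, $z_v=x_t$, and $z_w=x_w$ for the other vertices. The quadratic forms of matrices in $\mathbb S(G)$ are exactly
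$$z^{\mathsf T}Nz+2\delta\,k^{\mathsf T}z+c\delta^2.\tag{3}$$
Here $N\in\mathbb S(G')$ and $c\in\mathbb R$. The vector $k$ satisfies $k_w=N_{vw}$ on $A$, is arbitrary on $C\cup\{v\}$, and is zero elsewhere.

For $\varepsilon>0$, define $M_\varepsilon$ by $(N,k,c)=(N_\varepsilon,h_\varepsilon,1/\varepsilon)$. Its form is
$$z^{\mathsf T}L_\varepsilon z+\varepsilon^{-1}(\delta+\varepsilon h_\varepsilon^{\mathsf T}z)^2,$$
so it is PSD of corank four. Its kernel rows are those of $P_\varepsilon$, with $p_t$ equal to row $v$ and $p_s=p_t-\varepsilon f_\varepsilon$. By Step 1, any four are independent for small $\varepsilon$.

Put $c'=\varepsilon c$. The form (3) belongs to $W_G(M_\varepsilon)$ exactly when
$$NP_\varepsilon=\varepsilon kf_\varepsilon^{\mathsf T},\qquad P_\varepsilon^{\mathsf T}k=c'f_\varepsilon.$$
This is a linear system in $(N,k,c')$ whose coefficients are continuous at $\varepsilon=0$.

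At $\varepsilon=0$, the first equation gives $N=\lambda M$. The second then determines $c'$ and the free entries of $k$, because $f$ and the $p_w$ with $w\in C\cup\{v\}$ are independent. So the solution space has dimension at most one at $\varepsilon=0$, and hence for small $\varepsilon$. Thus $M_\varepsilon$ is extremal. ∎

*Proof of Theorem C.* By Wagner's theorem [Wa], a 4-connected graph without a $K_5$ minor is planar. We show by induction that every 4-connected planar graph has a 4-good matrix.

If no edge can be contracted while preserving 4-connectivity, the graph is 4-regular by the theorem of Fontet and Martinov [Ma]. Then Lemma 3 applies.

Otherwise contract such an edge. It lies in at most two triangles, since three triangles on one edge of a plane graph include a separating triangle. Then induction and Lemma 4 apply.

Hence the order is at least $n-4$. The graph has at least $2n$ edges, so it has at most $(n^2-5n)/2$ non-edges. By (1), rank at least $n-3$ would require $(n^2-5n+4)/2$ non-edges. The order is therefore $n-4$.

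The stated decomposition of edge-maximal graphs is Wagner's [Wa], with planar triangulations split further along separating triangles. The graph $V_8$ is cubic and 3-connected on eight vertices, so Lemma 3 and (2) give $\operatorname{ord}(V_8)=5$. The clique-sum rule [HPR] finishes the proof. ∎

## 6. Proof of Theorem D

We reduce from Exact Cover by 3-Sets, which is NP-complete [GJ]. An instance is a set $U$ of size $3q$ with triples $U_1,\dots,U_m\subseteq U$. The question is whether $q$ of the triples cover $U$.

Let $I=U\sqcup D_0\sqcup D_1\sqcup\dots\sqcup D_m$, where $|D_0|=5$ and $|D_j|=3$ for $j\ge1$. Build $G$ as follows.

- Take vertices $a_i,b_i$ for $i\in I$, all pairwise adjacent except for the pairs $a_ib_i$.
- For each $j\ge1$, add a triangle $Z_j$ and join its vertices to $a_i$ and $b_i$ for all $i\in D_j\cup U_j$.

We claim that $\operatorname{ord}(G)\ge2m+q+3$ if and only if an exact cover exists.

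**Necessity.** Let $M$ be extremal of rank $r\ge2m+q+3$. Use the star-shaped tree decomposition whose root consists of all $a_i,b_i$ and whose $j$th leaf consists of $Z_j$ and its neighbours. Lemma 1 gives $M=M_0+\dots+M_m$, with independent ranges of dimensions $k_j$.

Let $\mathcal L_j$ be the space of symmetric matrices with range in $\operatorname{ran}M_j$. Let $\Phi:\bigoplus_j\mathcal L_j\to\mathbb R^I$ record the entries at the pairs $a_ib_i$. Its kernel is $\mathbb RM$. Since $\binom{k+1}2\ge3k-3$, with equality only for $k\in\{2,3\}$,
$$3m+3q+6\le3r-3(m+1)\le\sum_j\binom{k_j+1}2\le|I|+1=3m+3q+6.$$
So $r=2m+q+3$, every $k_j$ is 2 or 3, and $\Phi$ is onto.

The five coordinates in $D_0$ depend only on $\mathcal L_0$, so $k_0=3$. Hence $J=\{j\ge1:k_j=3\}$ has $q$ elements. The map $\Phi$ is injective on $\bigoplus_{j\in J}\mathcal L_j$, which gives
$$6q\le3q+\Big|\bigcup_{j\in J}U_j\Big|.$$
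Thus $J$ is an exact cover.

**Sufficiency.** Let $J$ be an exact cover. For $j\in J$ put $k_j=3$ and $I_j=D_j\cup U_j$. For the other $j\ge1$ put $k_j=2$ and $I_j=D_j$. The sets $I_j$ partition $I\setminus D_0$, and $|I_j|=\binom{k_j+1}2$.

Take mutually orthogonal spaces $E_0=\mathbb R^3$ and $E_j=\mathbb R^{k_j}$. Assign Gram vectors as follows.

- The vertices of $Z_j$ receive vectors spanning $E_j$.
- The five pairs indexed by $D_0$ receive $(e_1,e_2)$, $(e_1,e_3)$, $(e_2,e_3)$, $(e_1+e_2,e_1-e_2)$ and $(e_1+e_3,e_1-e_3)$ in $E_0$.
- For $i\in I_j$, the pair $a_i,b_i$ receives $e_1+y_i,\ e_1-y_i$. Here the $y_i\in E_j$ are unit vectors such that the $y_iy_i^{\mathsf T}$ form a basis of the symmetric matrices on $E_j$.

The Gram matrix lies in $\mathbb S_+(G)$ and has rank $2m+q+3$.

Suppose a symmetric $Q$ satisfies $u_a^{\mathsf T}Qu_b=0$ on all non-edges $ab$. The non-edges at the $Z_j$ make $Q$ block diagonal. The pairs in $D_0$ make its $E_0$ block a scalar $\lambda$. The remaining pairs give $y_i^{\mathsf T}Qy_i=\lambda$, so every block is the same scalar. The Gram matrix is therefore extremal. ∎
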